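# Lattice model parameters for ultracold nonreactive molecules: exact statistics for chaotic, regular, and mixed collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two ultracold nonreactive molecules on one site of an optical lattice interact through many channels, each with an energy $U_\alpha$ and an open-channel overlap $\mathcal O_\alpha$. Wall *et al.* [Phys. Rev. A **95**, 043636 (2017)] sampled these parameters numerically for four models of the collision complex. We derive their joint distribution exactly for any stationary level statistics, coupling strength, and long-range potential. We evaluate it for any superposition of chaotic sectors and a regular sector, and prove two theorems about such superpositions. First, merging chaotic sectors lowers the mean of every convex function of the weights $\mathcal O_\alpha^2$, at every energy and in every trap. Complete chaos therefore divides a pair most evenly among the channels. Second, the distribution on any open set of allowed parameters determines the number of sectors and the density and coupling of each. This determination does not require weak resonances to be detected.

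## I. Introduction

Colliding nonreactive molecules (NRMs) can form many bimolecular collision complexes (BCCs) [1]. In an optical lattice, the BCCs replace the single Hubbard interaction by a set of energies $U_\alpha$ and overlaps $\mathcal O_\alpha$ [2,3], which can change the many-body phases [4]. Reference [5] estimated these parameters using random matrix theory, quantum defect theory, transition state theory (TST), and a separation of lengths. It drew numerical samples from the Gaussian orthogonal ensemble (GOE), a Poisson spectrum, a GOE with one broad resonance, and two overlapping GOEs. Larger superpositions were suggested as an extension.

Whether BCCs are fully chaotic remains unsettled. Several measured lifetimes disagree with statistical estimates [6], and recent work examines conserved quantities [7], long-range states [8], and the limits of statistical scattering models [9,10]. It is therefore useful to know exactly how incomplete chaos affects the lattice parameters.

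The closest analytic results concern one "doorway" state coupled to a purely regular or purely chaotic background. Kohler, Guhr, and Åberg [11] calculated a distribution that approximates the largest overlap at weak coupling. Kohler, Sommers, and Åberg [12] found the survival probability for complex couplings. They treated real couplings, the case relevant to NRMs, numerically. Related eigenvector statistics appear in Refs. [13,14]. Methods for counting sectors have used level spacings [15], which are altered by missed levels.

We go beyond this work in three ways. First, we obtain the joint distribution of $U_\alpha$ and $\mathcal O_\alpha^2$, including all trap levels, without assuming TST or a van der Waals length small compared with the trap. The solution covers all four models of Ref. [5] and any number of overlapping GOEs. Second, we prove that these superpositions are ordered, with the single GOE at one extreme. Third, we prove that any open patch of the distribution identifies the superposition. The second and third statements are our main results. Two known ingredients enter: the Cauchy law for stationary resolvents [16] and the one-channel delay-time distribution of the GOE [17].

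Section II defines the model. Section III derives the distribution. Section IV proves the ordering (Sec. IV A) and uniqueness (Sec. IV B) and gives experimental consequences (Sec. IV C). Section V summarizes the results and their limits.

## II. Overview of two nonreactive molecules on a lattice site

We set $\hbar=1$ and consider one internal state. The lattice Hamiltonian is [2,3]

$$
\hat H=-J\sum_{\langle i,j\rangle}(\hat c_i^\dagger\hat c_j+\text{H.c.})+\sum_i\Big(\sum_\alpha U_\alpha\hat n_{i,\alpha}+\frac{3\omega}{2}\hat n_i\Big). \tag{1}
$$

Tunneling into the pair state $|\alpha\rangle$ carries the factor $\mathcal O_\alpha=\langle\alpha|0\rangle$, and $U_\alpha=E_\alpha-3\omega/2$. Here $E_\alpha$ and $|\alpha\rangle$ are the eigenvalues and eigenstates of

$$
\hat H_{\rm rel}=\sum_n\epsilon_n|n\rangle\langle n|+\sum_b\nu_b|b\rangle\langle b|+\sum_{nb}d_ng_b\big(|n\rangle\langle b|+\text{H.c.}\big). \tag{2}
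$$

The $|n\rangle$ are oscillator states with $\epsilon_n=(2n+3/2)\omega$, and the $|b\rangle$ are BCCs. We have rescaled the couplings $w_b$ of Ref. [5] according to

$$
g_b^2=\frac{\pi\mu w_b^2}{4\bar a},\qquad d_n^2=\frac{4\bar a}{\pi\mu l_{\rm ho}^3}\frac{\Gamma(n+3/2)}{n!},\qquad \bar a=\frac{\Gamma(3/4)^2}{\pi}R_{\rm vdW},
$$

where $\mu$ is the reduced mass and $l_{\rm ho}=(\mu\omega)^{-1/2}$. We call $y_\alpha=\mathcal O_\alpha^2$ the *weight* of a channel.

### A. Separating the short and long range

The BCCs enter through the functions

$$
X(E)=\sum_b\frac{g_b^2}{E-\nu_b},\qquad Z(E)=-X'(E)=\sum_b\frac{g_b^2}{(E-\nu_b)^2}, \tag{3}
$$

and the trap enters through

$$
\frac1{F(E)}=\sum_n\frac{d_n^2}{E-\epsilon_n},\qquad h(E)=\frac{d_0^2F(E)^2}{(E-\epsilon_0)^2}. \tag{4}
$$

Scale an eigenvector so that $\sum_nd_n\psi_n=1$. Its components are then $\psi_b=g_b/(E-\nu_b)$ and $\psi_n=d_nX/(E-\epsilon_n)$, and consistency requires $X=F$. Hence $\sum_b\psi_b^2=Z$, $\sum_n\psi_n^2=F'$, and $\psi_0^2=h$, so that

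$$
F(E_\alpha)=X(E_\alpha),\qquad y_\alpha=\frac{h(E_\alpha)}{F'(E_\alpha)+Z(E_\alpha)}. \tag{5}
$$

Our derivations use only Eq. (5). We require that $F$ and $h$ be nonrandom and that, apart from isolated points, $F'$ and $h$ be continuous with $F'>0$ and $0\le h\le F'$. This includes the following cases.

- **One trap level.** Keeping only $n=0$ gives $F=(E-\epsilon_0)/U_0$ and $h=1/U_0$, with $U_0=d_0^2=2\omega\bar a/(\sqrt\pi\,l_{\rm ho})$.
- **All trap levels.** The sum in Eq. (4) has an energy-independent divergence and must be regularized [3]. Its finite part gives the pseudopotential expression [18]
$$F=\frac{l_{\rm ho}}{2\bar a}\,\frac{\Gamma(1/4-E/2\omega)}{\Gamma(3/4-E/2\omega)}.$$
- **Any long-range potential.** Let $\chi_E$ be the decaying radial solution outside a matching radius $r_0$, with $\partial_r\chi_E(r_0)=\sqrt{2\mu k_0}$ for a fixed wave number $k_0$. Let the $|b\rangle$ be interior states with zero slope at $r_0$, and let $g_b$ be their boundary values times $\sqrt{k_0/2\mu}$. The $R$-matrix expansion [19] gives interior norm $Z$ and the matching condition $X=F\equiv-k_0\chi_E/\partial_r\chi_E|_{r_0}$. The Wronskian of $\chi_E$ and $\partial_E\chi_E$ gives $F'=\int_{r_0}^\infty\chi_E^2\,dr$. Thus Eq. (5) holds with $h=\langle\phi|\chi_E\rangle^2$ for any normalized reference state $\phi$ outside $r_0$, whatever the ratio $R_{\rm vdW}/l_{\rm ho}$.
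- **A broad resonance.** A fixed level $\nu_*$ with coupling $g_*$ replaces $F$ by $F-g_*^2/(E-\nu_*)$ and leaves $h$ unchanged. A constant background in $X$ is absorbed in the same way.

### B. Ensembles of collision complexes

Overbars denote ensemble averages. We take the levels to be distinct and coupled, with finite density $\rho$, and we sum $X$ symmetrically. We assume that:

1. the law of the random function $X$ is invariant under shifts of energy;
2. $X(i\eta)\to-i\kappa$ in probability as $\eta\to\infty$, for a constant $\kappa>0$.

A *sector* is an infinite GOE or Poisson sequence of density $\rho_j$, with independent, identically distributed, centered real Gaussian couplings. Its strength is $\kappa_j=\pi\rho_j\overline{g_b^2}$. A *mixed ensemble* is the union of $N$ GOE sectors, labeled $j=1,\dots,N$, and at most one Poisson sector, labeled $j=0$, all independent. This is the usual description of conserved quantities or a divided phase space [20].

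Mixed ensembles satisfy both assumptions, with $\rho=\sum_j\rho_j$ and $\kappa=\sum_j\kappa_j$. Their spectral form factors are bounded [21], so the variance of $\sum_bg_b^2f(\nu_b)$ is at most a constant times $\int|f|^2$. The sum for $X(i\eta)$ therefore converges in mean square, independently of where the cutoff is centered. Its mean is $-i\kappa$ and its variance is $O(1/\eta)$.

The TST coupling of Ref. [5] corresponds to $\kappa=1$. We leave $\kappa$ arbitrary.

## III. Parameters of the effective Hamiltonian for arbitrary level statistics

The difficulty in Eq. (5) is that $Z$ is evaluated at an energy that depends on every $\nu_b$ and $g_b$. We reduce the problem to the joint law $P(X,Z)$ at one *fixed* energy, in three steps:

- Two integrals of $P$ are independent of the level statistics. [Sec. III A]
- $P$ determines the distribution of the lattice parameters. [Sec. III B]
- The transform of $P$ is an explicit product over sectors. [Sec. III C]

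For general ensembles, $P$ may be singular in $Z$. Relations between densities are understood to hold almost everywhere.

### A. Two sum rules

Every ensemble obeying our assumptions satisfies

$$
\int P(X,Z)\,dZ=p(X)\equiv\frac{\kappa}{\pi(X^2+\kappa^2)},\qquad \int Z\,P(X,Z)\,dZ=\rho. \tag{6}
$$

The first rule is the Cauchy law [16], whose short proof we recall. For $k>0$, the function $e^{-ikX(z)}$ is analytic and bounded by one in the upper half plane. Its average is analytic and independent of $\operatorname{Re}z$, hence constant. Taking $z\to i\infty$ shows that the constant is $e^{-k\kappa}$. Letting $z$ approach the real axis gives the Fourier transform of $p$.

For the second rule, note that $X$ falls from $+\infty$ to $-\infty$ between neighboring levels. For integrable $\varphi\ge0$, the integral $\int_0^LZ\,\varphi(X)\,dE$ therefore equals $\int\varphi$ times the number of levels in $[0,L]$, with an error of at most $\int\varphi$. Averaging, dividing by $L$, and letting $L\to\infty$ gives $\overline{Z\varphi(X)}=\rho\int\varphi$.

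### B. Determining the joint distribution of $U_\alpha$ and $\mathcal O_\alpha^2$

**Result 1.** For every measurable $\varphi\ge0$,

$$
\overline{\sum_\alpha\varphi(E_\alpha,y_\alpha)}=\int dE\int dZ\;P(F,Z)\,(F'+Z)\,\varphi\Big(E,\frac{h}{F'+Z}\Big), \tag{7}
$$

where $F$, $F'$, and $h$ are evaluated at $E$. Equivalently, the mean number of channels per unit energy and weight is

$$
\mathcal N(E,y)=\frac{h^2}{y^3}\,P\Big(F,\frac hy-F'\Big),\qquad 0<y<\frac h{F'}. \tag{8}
$$

**Derivation.** This is a formula of Kac–Rice type, which we obtain by spectral averaging. By stationarity, we may replace $X(E)$ by $X(E+t)$ and average over $0\le t\le1$ without changing the left side of Eq. (7).

Fix a realization and an interval on which $F$ is regular, and let $F^{-1}$ be the inverse on that interval. Put $x=E+t$. The eigenvalues for shift $t$ correspond to the solutions of $t(x)=t$, where

$$
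t(x)=x-F^{-1}(X(x)),\qquad \frac{dt}{dx}=1+\frac{Z(x)}{F'}>0.
$$

Changing variables from $t$ to $x$ gives

$$
\int_0^1dt\sum_\alpha\varphi=\int dx\;\mathbf 1\big[0\le x-F^{-1}(X(x))\le1\big]\Big(1+\frac{Z(x)}{F'}\Big)\varphi .
$$

Now take the ensemble average. The pair $(X(x),Z(x))$ has law $P$ for every $x$. The only remaining $x$ dependence is in the indicator, which integrates to one. Substituting $X=F(E)$ and summing over intervals yields Eq. (7). Their fixed endpoints are eigenvalues with probability zero.

**Quantities that do not detect chaos.** Equations (6) and (7) give the mean spectral function and the density of channels:

$$
A(E)\equiv\overline{\sum_\alpha y_\alpha\delta(E-E_\alpha)}=h\,p(F),\qquad
D(E)\equiv\overline{\sum_\alpha\delta(E-E_\alpha)}=\rho+F'p(F). \tag{9}
$$

Both depend on the ensemble only through $\rho$ and $\kappa$. For one trap level, $A$ is the familiar Lorentzian [12].

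**Quantities that do.** The level statistics control how the weight $A$ is shared among the channels. For any continuous convex function $f$ on $[0,1]$, define

$$
M_f(E)=\overline{\sum_\alpha f(y_\alpha)\,\delta(E-E_\alpha)}=\int P(F,Z)\,\Psi(Z)\,dZ,\qquad
\Psi(Z)=(F'+Z)\,f\Big(\frac h{F'+Z}\Big). \tag{10}
$$

Smaller $M_f$ means more even sharing. The choice $f=y^2$ gives the inverse participation ratio, and $f=y\ln y$ gives minus the entropy of the weights.

The function $\Psi$ is the perspective of $f$, so it is convex in $Z$, and it grows at most linearly. Jensen's inequality and Eq. (6) give

$$
M_f\ge D\,f(A/D) \tag{11}
$$

for every ensemble. Equally spaced, equally coupled levels with a random offset attain this bound. For them $X=\kappa\cot(\pi\rho E+\vartheta)$, so $Z$ is a function of $X$.

### C. Determining $P$ for chaotic, regular, and mixed ensembles

**One GOE sector.** We use the following published result for one channel at the center of a large GOE spectrum [17]. Write $X=\kappa\cot\theta$. Then $\theta$ is uniform modulo $\pi$ and independent of the scaled delay time $\tau=\theta'/\pi\rho$, whose density is $(2\pi)^{-1/2}\tau^{-5/2}e^{-1/2\tau}$.

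Define $R=\sqrt{X^2+\kappa^2}$ and $c=\pi\rho/\kappa$. Since $Z=cR^2\tau$,

$$
P_{\rm GOE}(X,Z)=\frac{\kappa\,c^{3/2}R}{\pi\sqrt{2\pi}\,Z^{5/2}}\,e^{-cR^2/2Z}. \tag{12}
$$

Its Laplace transform in $Z$ is

$$
G\equiv\int_0^\infty e^{-sZ}P_{\rm GOE}\,dZ=\frac{\kappa}{\pi R^2}(1+\ell R)\,e^{-\ell R},\qquad \ell=\sqrt{2cs}. \tag{13}
$$

To transform in $X$, write $G=(\kappa/\pi)\int_\ell^\infty v\,e^{-vR}dv$. Then use $\int e^{ikx-v\sqrt{1+x^2}}dx=2vK_1(q)/q$, where $q=\sqrt{k^2+v^2}$ and $K_1$ is a modified Bessel function. This gives $\overline{e^{ikX-sZ}}=\Phi(\kappa k,\kappa\ell)$, with

$$
\Phi(k,u)=\frac2\pi\int_u^\infty v^2\frac{K_1(q)}q\,dv=e^{-|k|}-\frac2\pi\int_0^uv^2\frac{K_1(q)}q\,dv. \tag{14}
$$

**One Poisson sector.** Averaging over the independent levels and Gaussian couplings gives $\overline{e^{ikX-sZ}}=e^{-\psi(\kappa k,\kappa\ell)}$, where

$$
\psi(k,u)=\frac2\pi\operatorname{Re}\int_0^\infty\Big[1-\frac{x}{\sqrt{x^2-2ikx+u^2}}\Big]dx=\frac2\pi\Big(u+k\arctan\frac ku\Big). \tag{15}
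$$

If $w$ denotes the square root, the fraction has antiderivative $w+ik\ln(x-ik+w)$, which gives the last equality.

**Overlapping sectors.** Both $X$ and $Z$ are sums over independent sectors, so their transforms multiply.

**Result 2.** With $\zeta_j=\sqrt{\pi\rho_j\kappa_j}$, a mixed ensemble has

$$
\tilde P(k,\lambda)\equiv\overline{e^{ikX-\lambda^2Z/2}}=e^{-\psi(\kappa_0k,\,\zeta_0\lambda)}\prod_{j=1}^N\Phi(\kappa_jk,\zeta_j\lambda). \tag{16}
$$

Equations (8) and (16) give the distribution of lattice parameters for every mixed ensemble.

We will need one limit. Since $K_1(q)\sim1/q$ at small $q$, Eq. (14) implies

$$
\Phi(k/m,u/m)^m\to e^{-\psi(k,u)}\qquad(m\to\infty). \tag{17}
$$

Thus the law $P$ for $m$ equal GOE sectors, at fixed total $\rho$ and $\kappa$, converges weakly to that of a Poisson sector.

## IV. Beyond a single random matrix

### A. What happens when sectors are merged

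Consider two operations that make a complex more chaotic:

- (i) replace two GOE sectors by one with density $\rho_1+\rho_2$ and strength $\kappa_1+\kappa_2$;
- (ii) replace a Poisson sector by a GOE sector of the same density and strength.

By Eq. (9), neither changes $A$ or $D$.

**Result 3.** Neither operation increases $M_f(E)$, for any convex $f$, energy, or trap. The decrease is strict if $f''>0$ and $h(E)>0$. In particular, at equal total $\rho$ and $\kappa$,

$$
D\,f(A/D)\;\le\;M_f^{\rm GOE}(E)\;\le\;M_f^{\rm mixed}(E). \tag{18}
$$

If all sectors have the same $\overline{g_b^2}$, then also $M_f^{\rm mixed}(E)\le M_f^{\rm Poisson}(E)$.

We prove this by treating the sector strengths as coordinates. The difference between the two ensembles then obeys a pair of elliptic equations with positive sources.

#### 1. Reduction to a positivity statement

Begin with operation (i) and no other sectors. Let $\Delta P$ be $P$ before merging minus $P$ after merging, and define

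$$
\Xi(X,t)=\int_0^t(t-Z)\,\Delta P(X,Z)\,dZ. \tag{19}
$$

By Eq. (6), $\Delta P$ has zero mass and zero first moment in $Z$. Up to an affine term, a convex $\Psi$ is a superposition, with weight $\Psi''(dt)$, of the functions $(t-Z)_+$ for $t\le1$ and $(Z-t)_+$ for $t>1$. Both integrate against $\Delta P$ to $\Xi$. Therefore

$$
M_f^{\rm before}-M_f^{\rm after}=\int_0^\infty\Xi(F,t)\,\Psi''(dt), \tag{20}
$$

and it suffices to show that $\Xi\ge0$.

Let $G_1$, $G_2$, and $G$ be Eq. (13) for the two sectors and the merged sector, and let $*$ denote convolution in $X$. Then

$$
V_1\equiv\int_0^\infty e^{-st}\,\Xi\,dt=\frac{G_1*G_2-G}{s^2}. \tag{21}
$$

A function $V$ is *completely monotone* if $(-\partial_s)^mV\ge0$ for all $m\ge0$ and $s>0$. By Bernstein's theorem, these are exactly the Laplace transforms of positive measures on $[0,\infty)$ [22]. We must therefore show that $V_1$ is completely monotone.

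#### 2. Differential equations in the sector strengths

Hold $c_1$ and $c_2$ fixed and let $\kappa_1$ and $\kappa_2$ vary. The merged sector has

$$
\kappa=\kappa_1+\kappa_2,\qquad c=\frac{c_1\kappa_1+c_2\kappa_2}{\kappa}.
$$

Put $a=cs=\ell^2/2$ and $a_j=c_js$, and introduce

$$
Q=\frac{\kappa\,e^{-\ell R}}{\pi R^2},\qquad S=\frac{\kappa\,e^{-\ell R}}{\pi\ell R^3},\qquad L_j=2a_j-\partial_X^2-\partial_{\kappa_j}^2 .
$$

We first regard $G$ and $Q$ as functions of $(X,\kappa,a)$. The Laplacian $\nabla^2=\partial_X^2+\partial_\kappa^2$ acts on $\kappa\varphi(R)$ as $\kappa(\varphi''+3\varphi'/R)$, which gives

$$
(2a-\nabla^2)G=2aQ,\qquad(2a-\nabla^2)Q=-2aS. \tag{22}
$$

In particular, $L_jG_j=2a_jQ_j$ for each separate sector. Using $\partial_a=\ell^{-1}\partial_\ell$, we also find

$$
\begin{aligned}
\partial_aG&=-\frac{\kappa e^{-\ell R}}{\pi},&\partial_\kappa\frac{\partial_aG}{\kappa}&=G-Q,&\partial_a^2G&=\frac{\kappa R\,e^{-\ell R}}{\pi\ell},\\
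\partial_aQ&=-\frac{\kappa e^{-\ell R}}{\pi\ell R},&\partial_\kappa\frac{\partial_aQ}{\kappa}&=Q+S,&\partial_a^2Q&=\frac{\kappa(1+\ell R)e^{-\ell R}}{\pi\ell^3R}.
\end{aligned} \tag{23}
$$

For the merged sector, $a$ depends on $\kappa_j$. With $\delta_j=a_j-a$, its first two derivatives are $\delta_j/\kappa$ and $-2\delta_j/\kappa^2$. The chain rule then gives, for any function $W(X,\kappa,a)$,

$$
L_jW=(2a-\nabla^2)W+2\delta_j\Big[W-\partial_\kappa\frac{\partial_aW}{\kappa}\Big]-\frac{\delta_j^2}{\kappa^2}\,\partial_a^2W .
$$

Inserting Eqs. (22) and (23),

$$
L_1G=2a_1Q-\frac{\delta_1^2R\,e^{-\ell R}}{\pi\kappa\ell},\qquad
L_2Q=-2a_2S-\frac{\delta_2^2(1+\ell R)e^{-\ell R}}{\pi\kappa\ell^3R}.
$$

Finally, define $V_2=(Q_1*G_2-Q)/s$. Because $L_j$ acts only on the $j$th factor of a convolution, we obtain

$$
L_2V_2=2c_2\,(Q_1*Q_2+S)+\frac{(c_2-c)^2}{2\pi c\kappa}\Big(1+\frac1{\ell R}\Big)e^{-\ell R}, \tag{24}
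$$

$$
L_1V_1=2c_1V_2+\frac{(c_1-c)^2R}{\pi\kappa}\,\frac{e^{-\ell R}}{\ell}. \tag{25}
$$

#### 3. Positivity

We consider $V_j$ on the half plane $X\in\mathbb R$, $\kappa_j>0$, with the other strength fixed and positive.

**Boundary behavior.** The functions $G$, $Q$, $G_1*G_2$, and $Q_1*G_2$ are Laplace transforms in $s$ of positive measures of mass $p(X)\le1/\pi\kappa$. For $\operatorname{Re}s>0$, they are therefore analytic in $s$ and uniformly bounded on the half plane.

As $\kappa_j\to0$, the function $G_j$ differs in $L^1$ norm by $o(1)$ from a Cauchy density of vanishing width. The merged parameters meanwhile tend to those of the other sector. Hence $V_j\to0$, uniformly in $X$ and locally uniformly in $s$. By Cauchy's integral formula, every $s$ derivative of $V_j$ is also bounded and vanishes at $\kappa_j=0$.

**Maximum principle.** Suppose that $V$ is bounded, vanishes at $\kappa_j=0$, and satisfies $L_jV\ge0$. Then $V\ge0$. To see this, add $\varepsilon\cosh(\sqrt{a_j}X)\cosh(\sqrt{a_j}\kappa_j)$, which $L_j$ annihilates. The sum is positive on the boundary and at infinity. It cannot have a negative interior minimum, since $L_j$ applied to it would be negative there. Now let $\varepsilon\to0$. If $L_jV>0$, an interior zero is also excluded, so $V>0$.

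**Complete monotonicity.** Write $V^{(m)}=(-\partial_s)^mV$. Since $L_j$ depends on $s$ only through $2c_js$,

$$
L_jV_j^{(m)}=(-\partial_s)^m(L_jV_j)+2c_jm\,V_j^{(m-1)}. \tag{26}
$$

By induction on $m$ and the maximum principle, $V_j$ is completely monotone whenever $L_jV_j$ is.

The functions $e^{-\ell R}$ and $1/\ell$ are completely monotone in $s$. Sums, products, and convolutions in $X$ preserve this property. The right side of Eq. (24) is therefore completely monotone, and so is $V_2$. Equation (25) then gives the same conclusion for $V_1$, which proves $\Xi\ge0$.

The source in Eq. (24) is strictly positive, so $V_2>0$ and $V_1>0$. Thus $\Xi(X,\cdot)$ is not identically zero, and Eq. (20) is strictly positive when $\Psi''>0$.

#### 4. Additional sectors and regular levels

Further independent sectors convolve $\Xi$ with a probability distribution, which preserves both conclusions. This proves the claim for operation (i).

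For operation (ii), divide a GOE sector into $m=2,4,8,\dots$ equal sectors. By (i), the function $\Xi$ comparing $m$ sectors with one is nonnegative, nonzero, and increasing along this sequence. Integrated against a continuous, compactly supported function of $X$, it is a difference of averages of a bounded continuous function of $(X,Z)$. These inequalities therefore survive the weak limit in Eq. (17). This proves the claim for operation (ii).

Repeating the two operations gives Eq. (18). For the Poisson upper bound, reverse (ii) in each GOE sector. Independent Poisson sectors with a common coupling variance form one Poisson sector, which completes the proof of Result 3.

### B. Recovering the sectors from the lattice parameters

**Result 4.** Fix $F$ and $h$. Suppose that two mixed ensembles give the same $\mathcal N(E,y)$ on a nonempty open subset of $0<y<h/F'$. Then they have the same Poisson sector, the same $N$, and the same pairs $(\rho_j,\kappa_j)$ up to ordering.

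The open set may lie in a narrow energy window and entirely above a detection threshold in weight.

**From an open set to the whole distribution.** Continue Eqs. (14) and (15) to $|\arg u|\le3\pi/8$ at real $k$, taking the $v$ integral along the ray through $u$. On that ray, $\operatorname{Re}q$ is at least a positive constant times $|k|+|v|$. Hence $\Phi$ decays exponentially in $|k|+|u|$. So does $e^{-\psi}$, because $\operatorname{Re}\psi$ is continuous, homogeneous of degree one, and positive away from the origin.

The Laplace inversion contour for Eq. (16) can therefore be moved to the rays $\arg s=\pm3\pi/4$. The resulting Fourier–Laplace integral converges locally uniformly for complex $(X,Z)$ near any point of $\mathbb R\times(0,\infty)$. Thus $P$ is real analytic on this connected domain. By Eq. (8), the two ensembles have the same $P$ on an open set. They consequently have the same $P$ everywhere, and the same $\tilde P$.

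**Counting the chaotic sectors.** The function $K_1(q)/q$ equals $q^{-2}+[I_1(q)/q]\ln q$ plus an entire function of $q^2$. For fixed $k\ge0$ and $u>0$, Eq. (14) therefore gives, for $t>0$,

$$
\Phi(tk,tu)=\mathcal E(t)-\frac{(tu)^3}{3\pi}\,C(tk,tu)\ln t, \tag{27}
$$

where $\mathcal E$ is entire and

$$
C(k,u)=6\int_0^1x^2\,\frac{I_1\big(\sqrt{k^2+x^2u^2}\big)}{\sqrt{k^2+x^2u^2}}\,dx. \tag{28}
$$

The function $C$ is entire and even, with $C(0,0)=1$.

It follows that $\tilde P(tk,t\lambda)$ is a polynomial of degree $N$ in $\ln t$, with coefficients entire in $t$. This representation is unique. If such a polynomial vanished, continuation around $t=0$ would make it vanish at $\ln t+2\pi im$ for every integer $m$, so all its coefficients would vanish. Hence $\tilde P$ determines $N$ and the leading coefficient.

**Finding the regular sector.** Dividing that coefficient by its lowest-order term in $t$ gives

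$$
e^{-t\psi(\kappa_0k,\,\zeta_0\lambda)}\;\Pi(tk,t\lambda),\qquad \Pi(k,\lambda)=\prod_{j=1}^NC(\kappa_jk,\zeta_j\lambda). \tag{29}
$$

Since $\Pi$ is even, the slope at $t=0$ determines $\psi(\kappa_0k,\zeta_0\lambda)$. Setting $k=0$ gives $\zeta_0$, and taking $\lambda\to0$ gives $\kappa_0$. The entire function $\Pi$ is then known as well.

**Finding each chaotic sector.** We have $C(i\xi,0)=2J_1(\xi)/\xi$, whose first positive zero $\xi_*$ is simple. By the implicit function theorem, the nearby zeros of $C(i\xi,u)$ form the curve

$$
\xi^2=\xi_*^2+\tfrac35u^2+O(u^4),
$$

where $3/5=\int_0^1x^4dx\big/\int_0^1x^2dx$.

The first positive zero of $\Pi(i\xi,0)$ is $\xi_*/\kappa_{\max}$, which determines the largest strength. Only sectors with that strength vanish there. Near this point, the zeros of $\Pi(i\xi,\lambda)$ are the curves

$$
\kappa_{\max}^2\xi^2=\xi_*^2+\tfrac35\zeta_j^2\lambda^2+O(\lambda^4).
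$$

Any one of these curves identifies a pair $(\kappa_j,\zeta_j)$. Divide $\Pi$ by the corresponding factor and repeat. After $N$ steps all pairs are known, and $\rho_j=\zeta_j^2/\pi\kappa_j$. This proves Result 4.

### C. Implications for experiments

**Testing TST separately from chaos.** For known $F$ and $h$, the mean line shape $A(E)$ measures $\kappa$ whatever the level statistics. The channel density then gives $\rho$. These two numbers fix every $M_f^{\rm GOE}$, and any division into sectors raises all the strictly convex measures above these values. A value below the GOE prediction excludes every mixed ensemble.

**Probability of a dominant channel.** The weights sum to at most one, so at most one exceeds $1/2$. For $y>1/2$, the probability density of the largest weight is therefore exactly $\int\mathcal N(E,y)\,dE$.

For one trap level, Eq. (7) reduces this to $p_0(y)/y$, where $p_0$ is the density of $1/(1+U_0Z)$. Reference [11] calculated $p_0$ for pure ensembles and used it as a weak-coupling approximation. The factor $1/y$ makes it exact on $y>1/2$ at every coupling.

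**Pair survival.** A pair prepared in the trap ground state is found there with time-averaged probability $\sum_\alpha y_\alpha^2$. For one trap level and any mixed ensemble, Eq. (7) gives

$$
\overline{\sum_\alpha y_\alpha^2}=\overline{(1+U_0Z)^{-1}}=\int_0^\infty\lambda\,e^{-\lambda^2/2}\,\tilde P\big(0,\lambda\sqrt{U_0}\big)\,d\lambda. \tag{30}
$$

Set $\Lambda^2=\pi\rho\kappa U_0$. For dense resonances, $\Lambda\to\infty$, monotone convergence gives

$$
\Lambda^2\,\overline{\sum_\alpha y_\alpha^2}\;\longrightarrow\;
\begin{cases}
\dfrac1\pi\displaystyle\int_0^\infty v^3K_1(v)\,dv=\dfrac32&\text{(GOE)},\\[3mm]
\displaystyle\int_0^\infty u\,e^{-2u/\pi}du=\dfrac{\pi^2}{4}&\text{(Poisson)}.
\end{cases} \tag{31}
$$

The samples of these two ensembles in Ref. [5] look very similar. Their survival probabilities nevertheless differ by the factor $\pi^2/6\approx1.64$ in this limit. By Result 3, every mixed ensemble with a common coupling variance lies between them.

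## V. Conclusions and outlook

Equations (8) and (16) give the exact joint distribution of the interaction energy and weight of a channel in the NRM lattice model. They apply at any coupling, in any long-range potential, and for any number of chaotic sectors together with regular levels. Merging sectors always shares the open-channel weight more evenly, so the single GOE bounds this entire family. The distribution also determines the sectors, even when it is known only on an open subset.

These results concern one short-range channel and lossless complexes with stationary statistics. They do not calculate $\rho$ or $\kappa$ from a potential surface, and they do not give correlations between different channels $\alpha$. Result 4 establishes uniqueness but does not bound the amount of data needed for a stable reconstruction. Such a bound, and an extension of Result 3 to partially mixed sectors, would help turn lattice spectroscopy into a quantitative test of conservation laws inside collision complexes.
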